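\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\begin{document}

\title{Degree sequences of Hamiltonian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A connectivity criterion and a linear-time test}
\institute{}
\maketitle

\begin{abstract}
We determine which sequences of out- and in-degrees are realized by a simple digraph with a directed Hamilton cycle. With a sequence $d$ we associate a multidigraph $T(d)$, obtained by sorting the vertices twice and comparing partial sums. We prove that $d$ has a Hamiltonian realization if and only if $d$ and $d-1$ are realizable and $T(d)$ is connected. More generally, if some realization has a $k$-factor, then the least possible number of components of such a factor is the number of components of $T(d)$, whatever the value of $k$. The criterion can be tested in linear time, and an optimal realization can be constructed in polynomial time. The undirected and bipartite problems were solved in the 1970s. To our knowledge, this is the first solution for digraphs.
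\end{abstract}

\section{Introduction}

A degree sequence is \emph{potentially Hamiltonian} if at least one of its realizations has a Hamilton cycle. Deciding whether a given graph is Hamiltonian is NP-complete, but the potentially Hamiltonian sequences of undirected graphs have a simple description. It follows from the work of Rao and Rao~\cite{RR} and of Kundu~\cite{K73,K74}: some realization must have a $2$-factor, and an explicit list of inequalities must be strict. Chungphaisan~\cite{Chu} treated the bipartite case.

For digraphs, it is known which sequences are realizable~\cite{Ful,WKC}, which have a strongly connected realization~\cite{BH,HLL}, and which have a realization with a spanning union of disjoint cycles~\cite{K73,KW}. We know of no earlier characterization of the potentially Hamiltonian ones, and of no polynomial algorithm for recognizing them. The known conditions do not suffice. Section~\ref{se:examples} gives a sequence with a realization that is strongly connected and has a spanning union of disjoint cycles, but with no Hamiltonian realization.

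\emph{Our contribution.}
We solve the directed problem for all sequences. The degrees give each vertex an \emph{in-type} and an \emph{out-type}. A Hamilton cycle can step from $u$ to $v$ only if the out-type of $u$ is the in-type of $v$. Regard each vertex as an arc from its in-type to its out-type. A Hamilton cycle then becomes an Euler tour of the resulting \emph{type digraph}, which must therefore be connected. Our main result says that this is the only obstacle to joining a spanning union of cycles into one cycle.

The proof also gives the least number of components of a $k$-factor for every $k$, and so a directed version of the Rao--Rao theorem on connected factors. Every loopless multidigraph with equal positive in- and out-degree at each node is the type digraph of some sequence. The connectivity condition therefore occurs in full generality.

\paragraph{Related work.}

\emph{Degree sequences.}
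S.\,B.~Rao~\cite{Rao} surveys the properties that hold in some, or in every, realization of a sequence. B\'erczi and Frank~\cite{BF} characterize the degree sequences of simple $k$-connected digraphs. Degree conditions that make every strongly connected realization Hamiltonian are a separate subject; see~\cite{KOT}.

\emph{Merging cycles.}
The degree-preserving switch that we use goes back to Ryser~\cite{Rys}. Joining two cycles by exchanging the successors of two vertices is the patching step of Gilmore and Gomory~\cite{GG}. Their algorithm also sorts the items twice, and our criterion resembles their condition on interchanges. Exchanges between elements of the same type are used in~\cite{KSVZ} to turn connectivity of types into connectivity of a logical structure. Our four-arc exchange is of the kind used for Hamilton cycles in bipartite tournaments~\cite{Gut,HM}. The additional point here is that an arc missing for an exchange can be supplied by a switch, unless the degrees themselves separate the two cycles.

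\section{Definitions and Examples}

Throughout, $V$ is a set of $n\ge 2$ vertices. A \emph{digraph} on $V$ has no loops and no parallel arcs. It may contain both $uv$ and $vu$, and these two arcs form a cycle. An ordered pair $uv$ with $u\ne v$ that is not an arc is a \emph{gap}. If $uv,u'v'$ are arcs and $uv',u'v$ are gaps, then replacing the first two by the last two is a \emph{switch}. A switch preserves all degrees.

A \emph{sequence} is a pair $d=(d^+,d^-)$ of functions from $V$ to $\mathbb Z$. A \emph{realization} of $d$ is a digraph with out-degrees $d^+$ and in-degrees $d^-$. We write $d-k$ for the sequence $(d^+-k,d^--k)$, and $d^\pm(X)$ for $\sum_{v\in X}d^\pm(v)$.

For $k\ge1$, a \emph{$k$-factor} is a spanning subdigraph in which all in- and out-degrees equal $k$. Each of its weak components has an Euler tour and is thus strongly connected, so we simply speak of \emph{components}. A Hamilton cycle is a $1$-factor with one component.

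\begin{definition}[Slack and barriers]
The \emph{slack} of a pair of sets $X,Y\subseteq V$ is
\[
s(X,Y)=d^-(Y)-d^+(X)+|X|\,|V\setminus Y|-|X\setminus Y|.
\]
The pair $(X,Y)$ is a \emph{barrier} if $0<|X|=|Y|<n$ and $s(X,Y)=0$.
\end{definition}

Fix a linear order $\prec$ on $V$, which serves only to break ties. The \emph{out-order} lists the vertices by lexicographically decreasing $(d^+(v),d^-(v),v)$. The \emph{in-order} lists them by lexicographically increasing $(d^-(v),d^+(v),v)$. Let $X_j$ and $Y_j$ be the sets of the first $j$ vertices in the out-order and in the in-order, respectively.

\begin{definition}[Type digraph]
An index $j\in\{1,\dots,n-1\}$ is \emph{tight} if $s(X_j,Y_j)=0$. Cut the list $1,\dots,n$ after every tight index, and call the resulting intervals \emph{types}. For $v\in V$, let $\tout(v)$ be the type containing the position of $v$ in the out-order, and let $\tin(v)$ be the type containing its position in the in-order.

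The \emph{type digraph} $T(d)$ has the types as nodes and, for each $v\in V$, one arc from $\tin(v)$ to $\tout(v)$. Loops and parallel arcs are allowed in $T(d)$. We denote its number of weak components by $\gamma(d)$.
\end{definition}

Changing $\prec$ amounts to renaming vertices with identical degree pairs. Hence the isomorphism class of $T(d)$ does not depend on $\prec$.

\begin{theorem}\label{th:main}
Let $d$ be a sequence and let $k\ge1$.
\begin{enumerate}[(1)]
\item Some realization of $d$ has a $k$-factor if and only if $d$ and $d-k$ are realizable.
\item In that case, the least number of components of a $k$-factor in a realization of $d$ is $\gamma(d)$.
\end{enumerate}
In particular, $d$ is potentially Hamiltonian if and only if $d$ and $d-1$ are realizable and $T(d)$ is connected.
\end{theorem}

Part (1) is the directed form of Kundu's factor theorem~\cite{K73,KW}. For completeness we prove it in Appendix~\ref{app:factor}. The new result is part (2).

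\subsection{Examples}\label{se:examples}

\paragraph{A factor and strong connectivity are not enough.}
The digraph on $\{1,2,3,4\}$ with arcs $12,13,14,21,24,31,32,42$ is strongly connected and has the $1$-factor $\{13,31,24,42\}$. Its degrees are $d^+=(3,2,2,1)$ and $d^-=(2,3,1,2)$. The out-order is $1,2,3,4$ and the in-order is $3,4,1,2$. The three slacks $s(X_j,Y_j)$ are
\[
1-3+3-1=0,\qquad 3-5+4-2=0,\qquad 5-7+3-1=0 .
\]
So there are four types, and $T(d)$ consists of two disjoint $2$-cycles. No realization is Hamiltonian.

\paragraph{Symmetric sequences.}
Suppose that $d$ is realizable and $d^+=d^-$, with values $d_1\ge\dots\ge d_n$. The in-order is the reverse of the out-order, and $j$ is tight if and only if $n-j$ is tight. If some $j<n/2$ is tight, then no arc of $T(d)$ joins the types inside $\{j+1,\dots,n-j\}$ to the other types. Otherwise there are at most two types, and $T(d)$ is connected. Slacks of realizable sequences are nonnegative by~\eqref{eq:slack} below. Hence $\gamma(d)=1$ if and only if
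\[
\sum_{i\le j}d_i<j(n-j-1)+\sum_{i>n-j}d_i\qquad\text{for all }1\le j<n/2 .
\]
These are the inequalities of the undirected theorem~\cite{RR}.

\subsection{Consequences}

\paragraph{Connected factors.}
The number $\gamma(d)$ does not involve $k$, and every $k$-factor contains a $1$-factor by Hall's theorem. So $d$ has a realization with a strongly connected $k$-factor if and only if it has a realization with a $k$-factor and is potentially Hamiltonian.

\paragraph{Hamilton paths and path covers.}
Let $r\ge1$. Raise all in- and out-degrees by $r$, and add $r$ new vertices of in- and out-degree $n+r-1$. In any realization of the new sequence, the new vertices are joined in both directions to all other vertices. Hence the new sequence is potentially Hamiltonian if and only if the vertices of some realization of $d$ can be covered by at most $r$ disjoint paths. For $r=1$, Theorem~\ref{th:main} thus characterizes the sequences having a realization with a Hamilton path.

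\section{Merging the components of a factor}

In this section we prove part (2) of Theorem~\ref{th:main}, together with the following algorithmic version.

\begin{theorem}\label{th:alg}
Given $d$ and $k$, one can decide in $O(n)$ time on a unit-cost RAM whether some realization has a $k$-factor, and compute $\gamma(d)$. If there is such a realization, then one whose $k$-factor has $\gamma(d)$ components can be constructed in polynomial time.
\end{theorem}

\paragraph{Outline of proof.}
A barrier $(X,Y)$ forces every factor arc with tail in $X$ to have its head in $Y$, and conversely. This gives the lower bound $\gamma(d)$.

For the upper bound, we take a realization and a factor whose components cannot be merged by a bounded local change. We compare the arcs of the factor in an auxiliary \emph{exchange digraph}. The main step is to show that no closed walk in this digraph meets two components of the factor. A topological order of its strong components then yields a chain of barriers that separates the components of the factor. Finally, we show that any chain of barriers can be read off from the two sorted orders.

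\subsection{Barriers}

Let $D$ realize $d$, and let $e(A,B)$ be the number of arcs of $D$ with tail in $A$ and head in $B$. Then
\[
d^-(Y)-d^+(X)=e(V\setminus X,Y)-e(X,V\setminus Y).
\]
There are $|X|\,|V\setminus Y|-|X\setminus Y|$ pairs $uv$ with $u\in X$, $v\notin Y$ and $u\ne v$. Therefore
\begin{equation}\label{eq:slack}
s(X,Y)=\#\{\text{arcs from }V\setminus X\text{ to }Y\}+\#\{\text{gaps from }X\text{ to }V\setminus Y\}.
\end{equation}
Below, $\mathbf 1_P$ is $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:barrier}
Let $F$ be a $k$-factor of a realization $D$ of $d$, and let $(X,Y)$ be a barrier with $|X|=j$.
\begin{enumerate}[(a)]
\item For every arc $uv$ of $F$, we have $u\in X$ if and only if $v\in Y$.
\item For every $v\in V$,
\[
\begin{array}{llll}
d^+(v)\ge n-j+k-\mathbf 1_{v\notin Y}&\text{ if }v\in X,\qquad&
d^+(v)\le n-j-\mathbf 1_{v\notin Y}&\text{ if }v\notin X,\\[2pt]
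d^-(v)\ge j+k-\mathbf 1_{v\in X}&\text{ if }v\notin Y,&
d^-(v)\le j-\mathbf 1_{v\in X}&\text{ if }v\in Y.
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:slack}, $D$ has no arc from $V\setminus X$ to $Y$ and no gap from $X$ to $V\setminus Y$. So the $kj$ arcs of $F$ with head in $Y$ have their tails in $X$. Exactly $kj$ arcs of $F$ have their tail in $X$, which gives (a).

A vertex $v\in X$ sends an arc to every vertex of $V\setminus Y$ other than itself. By (a), it also sends $k$ arcs into $Y$. A vertex $v\notin X$ sends arcs only to vertices of $V\setminus Y$ other than itself. This gives the bounds on $d^+$. The bounds on $d^-$ follow in the same way by counting incoming arcs. \qed
\end{proof}

Applying (a) to the barriers $(X_j,Y_j)$ with $j$ tight, we get $\tout(u)=\tin(v)$ for every arc $uv$ of $F$. We call this common value the \emph{type} of the arc.

\begin{lemma}\label{lem:lower}
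Every $k$-factor $F$ of a realization of $d$ has at least $\gamma(d)$ components.
\end{lemma}

\begin{proof}
If $uv$ is an arc of $F$, then the arcs of $T(d)$ that represent $u$ and $v$ share a node. So all vertices of one component of $F$ are represented in one component of $T(d)$. Every type is $\tout(v)$ for some $v$, so every component of $T(d)$ contains an arc and is met in this way. \qed
\end{proof}

The next lemma explains why it is enough to examine $n-1$ pairs of sets.

\begin{lemma}\label{lem:chain}
Suppose that some realization of $d$ has a $k$-factor. Let $(X^1,Y^1)$, \dots, $(X^r,Y^r)$ be barriers with $X^1\subseteq\dots\subseteq X^r$. Then $\prec$ can be chosen so that $(X^i,Y^i)=(X_j,Y_j)$ with $j=|X^i|$, for every $i$.
\end{lemma}

\begin{proof}
Since the sets $X^i$ are nested, we can choose $\prec$ so that $v\prec u$ whenever $u\in X^i$ and $v\notin X^i$ for some $i$. Let $(X,Y)$ be one of the barriers and let $j=|X|$. All the degree bounds below come from Lemma~\ref{lem:barrier}(b).

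Let $u\in X$ and $v\notin X$. Then $d^+(u)\ge n-j\ge d^+(v)$. If $d^+(u)=d^+(v)$, then $u\notin Y$ and $v\in Y$, so $d^-(u)\ge j\ge d^-(v)$. Also $v\prec u$. Hence $u$ precedes $v$ in the out-order, and $X=X_j$.

Now let $v\in Y$ and $u\notin Y$. Then $d^-(v)\le j\le d^-(u)$. If $d^-(v)=d^-(u)$, then $v\notin X$ and $u\in X$, so $d^+(v)\le d^+(u)$ and $v\prec u$. Hence $v$ precedes $u$ in the in-order, and $Y=Y_j$. \qed
\end{proof}

\subsection{The exchange digraph}

Let $F$ be a $k$-factor of a realization $D$ of $d$.

\begin{definition}[Merge]
A \emph{merge} of $(D,F)$ is a pair $(D',F')$ such that
\begin{enumerate}[(i)]
\item $D'$ is $D$ or is obtained from $D$ by one switch,
\item $F'$ is a $k$-factor of $D'$ that keeps all but at most four arcs of $F$, and
\item $F'$ has fewer components than $F$.
\end{enumerate}
The pair $(D,F)$ is \emph{irreducible} if it has no merge.
\end{definition}

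For arcs $e,f$ of $F$, let $[e,f]$ be the ordered pair formed by the tail of $e$ and the head of $f$. We write $e\sim f$ if $e$ and $f$ lie in the same component of $F$.

\begin{definition}[Exchange digraph]
The nodes of the \emph{exchange digraph} $R$ are the arcs of $F$. For distinct nodes $e,f$, it has the arc $e\to f$ if $[e,f]$ is an arc of $D$ or $[f,e]$ is a gap of $D$.
\end{definition}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $(D,F)$ be irreducible.
\begin{enumerate}[(1)]
\item If $e\not\sim f$, then exactly one of $[e,f]$ and $[f,e]$ is an arc of $D$, and the other is a gap. Hence exactly one of $e\to f$ and $f\to e$ holds, and $e\to f$ holds if and only if $[e,f]$ is an arc.
\item If $e_1\to e_2\to e_3$ and $e_1\sim e_2\not\sim e_3$, then $e_1\to e_3$.
\item If $e_1\to e_2\to e_3$ and the three arcs lie in distinct components, then $e_1\to e_3$.
\item If $e_1\to e_2\to e_3\to e_4$ and $e_1\sim e_3\not\sim e_2\sim e_4$, then $e_1\to e_4$.
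\end{enumerate}
\end{lemma}

We postpone the proof to Section~\ref{se:exchange} and first draw the consequences.

\begin{lemma}\label{lem:strong}
If $(D,F)$ is irreducible, then every strong component of $R$ is contained in one component of $F$.
\end{lemma}

\begin{proof}
Otherwise, take a shortest closed walk in $R$ that meets two components of $F$. By Lemma~\ref{lem:exchange}(1) it has length at least $3$.

Suppose that two consecutive nodes of the walk lie in the same component of $F$. Then there are consecutive nodes $e_1,e_2,e_3$ with $e_1\sim e_2\not\sim e_3$. By Lemma~\ref{lem:exchange}(2) we can omit $e_2$. If instead three consecutive nodes lie in distinct components, we can omit the middle one by Lemma~\ref{lem:exchange}(3). In the remaining case, the walk alternates between two components and has length at least $4$. By Lemma~\ref{lem:exchange}(4) we can omit two consecutive nodes.

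In every case we obtain a shorter closed walk that still meets two components, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:upper}
If $(D,F)$ is irreducible, then $F$ has exactly $\gamma(d)$ components.
\end{lemma}

\begin{proof}
Number the strong components $K_1,\dots,K_r$ of $R$ so that no arc of $R$ goes from a later one to an earlier one. For $1\le i<r$, let $S_i=K_1\cup\dots\cup K_i$. Let $X^i$ be the set of tails and $Y^i$ the set of heads of the arcs in $S_i$. We claim that $(X^i,Y^i)$ is a barrier.

Suppose that two arcs $e,f$ of $F$ have the same tail or the same head. Then $\{[e,f],[f,e]\}=\{e,f\}$, so $e\to f$ and $f\to e$. Thus $S_i$ consists of all arcs of $F$ with tail in $X^i$, and also of all arcs of $F$ with head in $Y^i$. It follows that $k|X^i|=|S_i|=k|Y^i|$, and $0<|X^i|<n$.

An arc of $D$ from $V\setminus X^i$ to $Y^i$ has the form $[f,e]$ with $f\notin S_i$ and $e\in S_i$. A gap from $X^i$ to $V\setminus Y^i$ has the form $[e,f]$ with $e\in S_i$ and $f\notin S_i$. Either would give $f\to e$, contrary to the numbering. By~\eqref{eq:slack}, $s(X^i,Y^i)=0$, which proves the claim.

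By Lemma~\ref{lem:chain}, we may choose $\prec$ so that each $X^i$ is $X_j$ for a tight index $j$. The tails of two arcs of $F$ of the same type are then not separated by any $X^i$. So these arcs lie in the same strong component of $R$. By Lemma~\ref{lem:strong}, all arcs of a type $\tau$ lie in a single component $C(\tau)$ of $F$.

Each vertex $v$ is the head of an arc of type $\tin(v)$ and the tail of an arc of type $\tout(v)$. Hence $v$ lies in $C(\tin(v))=C(\tout(v))$. The map $\tau\mapsto C(\tau)$ is therefore constant on each component of $T(d)$, and every component of $F$ is one of its values. So $F$ has at most $\gamma(d)$ components. Lemma~\ref{lem:lower} gives equality. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Part (1) is proved in Appendix~\ref{app:factor}. For part (2), a pair $(D,F)$ with the least number of components is irreducible, so Lemma~\ref{lem:upper} applies. The final statement is the case $k=1$. \qed
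\end{proof}

The argument also bounds the number of changes needed. If a realization has a $k$-factor with $c$ components, then at most $c-\gamma(d)$ switches turn it into a realization with an optimal $k$-factor.

\subsection{The algorithm, and which type digraphs occur}

\begin{proof}[of Theorem~\ref{th:alg}]
A sequence with an entry outside $\{0,\dots,n-1\}$, or with $d^+(V)\ne d^-(V)$, is not realizable. For any other sequence, radix sort gives both orders in $O(n)$ time. The Fulkerson--Chen theorem~\cite{Ful,WKC} (see also~\cite{Ber}) says that such a sequence is realizable if and only if
\[
d^+(X_j)\le\sum_{v\in V}\min\{d^-(v),j\}-\bigl|\{v\in X_j: d^-(v)\ge j\}\bigr|
\qquad\text{for }1\le j\le n .
\]
The sum on the right is updated from $j$ to $j+1$ using the number of in-degrees exceeding $j$. The vertex in position $i$ of the out-order contributes to the last term exactly when $i\le j\le d^-(v)$. So all these inequalities can be checked in $O(n)$ total time. We do this for $d$ and for $d-k$.

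The numbers $d^+(X_j)$, $d^-(Y_j)$ and $|X_j\setminus Y_j|$ can each be updated in constant time as $j$ increases. This gives the tight indices. The type digraph has $n$ arcs and at most $n$ nodes, so its components are found in $O(n)$ time.

For the construction, Appendix~\ref{app:factor} gives a realization with a $k$-factor in polynomial time. A merge changes a bounded number of arcs, so exhaustive search finds one in polynomial time if one exists. After fewer than $n$ merges the pair is irreducible, and Lemma~\ref{lem:upper} applies. \qed
\end{proof}

\begin{proposition}\label{prop:all}
Let $H$ be a loopless multidigraph in which every node has equal and positive in- and out-degree. Then there is a sequence $d$ such that $d$ and $d-1$ are realizable and $T(d)$ is isomorphic to $H$.
\end{proposition}

\begin{proof}
Let the nodes of $H$ be $1,\dots,r$ and let $V$ be its set of arcs. Write $\alpha(v)$ for the tail and $\omega(v)$ for the head of $v\in V$. Let $D$ contain $uv$ whenever $u\ne v$ and $\omega(u)\le\alpha(v)$, and let $d$ be its sequence.

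At each node of $H$, choose a bijection from the incoming to the outgoing arcs. Since $H$ has no loops, any such choice defines a $1$-factor of $D$. Thus every pair $uv$ with $\omega(u)=\alpha(v)$ lies in some $1$-factor of $D$.

For $i<r$, the sets $\{v:\omega(v)\le i\}$ and $\{v:\alpha(v)\le i\}$ form a barrier, by~\eqref{eq:slack}. By Lemma~\ref{lem:chain}, we may assume that these barriers are among the pairs $(X_j,Y_j)$. Any further tight index $j$ would give $u\in X_j$ and $v\notin Y_j$ with $\omega(u)=\alpha(v)$, contradicting Lemma~\ref{lem:barrier}(a). So the types correspond to the nodes of $H$, with $\tin(v)$ corresponding to $\alpha(v)$ and $\tout(v)$ to $\omega(v)$. \qed
\end{proof}

If $H$ is $k$-regular, then by Lemma~\ref{lem:barrier}(a) every $k$-factor in a realization of this sequence is the line digraph of $H$. A realization with $k$ arc-disjoint Hamilton cycles therefore exists if and only if $H$ has $k$ Euler tours, no two of which share a pair of consecutive arcs. So the analogous question for several arc-disjoint Hamilton cycles contains the problem of compatible Euler tours~\cite{FJ}. We do not resolve that question here.

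\subsection{Proof of the exchange lemma}\label{se:exchange}

We use two observations. First, if $e\not\sim f$, then $[e,f]$ joins two different components of $F$. It is therefore not an arc of $F$, and it is either an arc or a gap of $D$.

Second, take $m\ge2$ arcs $e_1,\dots,e_m$ from distinct components of $F$, and replace them by $[e_1,e_2],[e_2,e_3],\dots,[e_m,e_1]$. This preserves all degrees and joins the $m$ components into one. Indeed, each component has an Euler tour, so it remains weakly connected when one arc is deleted. We call this operation \emph{rotating} $e_1,\dots,e_m$.

\begin{proof}[of Lemma~\ref{lem:exchange}]
(1) If $[e,f]$ and $[f,e]$ are both arcs, rotating $e,f$ gives a merge with $D'=D$. If both are gaps, we switch $e,f$ for $[e,f],[f,e]$ in $D$ and then rotate $e,f$. This is again a merge.

In the remaining parts we abbreviate $[e_i,e_j]$ to $[i,j]$, so that $e_i=[i,i]$.

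\smallskip
(2) Suppose that $e_1\to e_3$ fails. By (1) we have $e_3\to e_1$, and we also have $e_2\to e_3$. Hence
\[
[2,3]\text{ and }[3,1]\text{ are arcs},\qquad [3,2]\text{ and }[1,3]\text{ are gaps}.
\]
Since $e_1\to e_2$, at least one of the following cases holds.

\emph{Case 1: $[1,2]$ is an arc of $D$.}
This arc is not in $F$. Otherwise $g=[1,2]$ would lie in the component of $e_1$, and both $[g,e_3]=[1,3]$ and $[e_3,g]=[3,2]$ would be gaps, contradicting (1). Obtain $D'$ by switching the arcs $[1,2]$ and $[3,3]$ for the gaps $[1,3]$ and $[3,2]$. The only arc of $F$ removed is $e_3$. The arc $[2,3]$ is kept, since it joins two components of $F$ and the removed arcs do not. So $D'$ contains $F-e_3$, $[2,3]$ and $[3,2]$. Rotating $e_2,e_3$ gives a merge.

\emph{Case 2: $[2,1]$ is a gap of $D$.}
Obtain $D'$ by switching the arcs $[1,1]$ and $[2,3]$ for the gaps $[1,3]$ and $[2,1]$. The only arc of $F$ removed is $e_1$. The arc $[3,1]$ is kept, since its tail lies in the component of $e_3$ and the tails of the removed arcs do not. So $D'$ contains $F-e_1$, $[1,3]$ and $[3,1]$. Rotating $e_1,e_3$ gives a merge.

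\smallskip
(3) If $e_1\to e_3$ fails, then $[1,2]$, $[2,3]$ and $[3,1]$ are arcs of $D$, by (1). Rotating $e_1,e_2,e_3$ gives a merge.

\smallskip
(4) If $e_1\to e_4$ fails, then by (1) the pairs $[1,2]$, $[2,3]$, $[3,4]$ and $[4,1]$ are arcs of $D$, while $[3,2]$ and $[4,3]$ are gaps. Comparing $[1,2]$ with $[3,2]$ shows that $e_1$ and $e_3$ have different tails. Comparing $[2,3]$ with $[4,3]$ shows the same for $e_2$ and $e_4$. So $e_1,\dots,e_4$ have four distinct tails. Replacing them by the four arcs above therefore gives a $k$-factor $F'$ of $D$.

For $(i,j)\in\{(1,3),(3,1),(2,4),(4,2)\}$, let $P_{ij}$ be a trail from the head of $e_i$ to the tail of $e_j$, chosen as follows. The trails $P_{13}$ and $P_{31}$ are the two pieces left when $e_1$ and $e_3$ are deleted from an Euler tour of their component. The trails $P_{24}$ and $P_{42}$ arise in the same way from $e_2$ and $e_4$. A piece may be a single vertex. Then
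\[
[1,2],\ P_{24},\ [4,1],\ P_{13},\ [3,4],\ P_{42},\ [2,3],\ P_{31}
\]
is a closed trail in $F'$ through all vertices of the two components. So $(D,F')$ is a merge.

\smallskip
Every case contradicts irreducibility. \qed
\end{proof}

\appendix

\section{Existence of a $k$-factor}\label{app:factor}

We prove part (1) of Theorem~\ref{th:main} by a switching argument in the style of Y.-C.~Chen~\cite{YCC}. If a realization of $d$ has a $k$-factor, deleting the factor gives a realization of $d-k$.

Conversely, let $W$ realize $d-k$, and let $N$ be the complement of a realization of $d$. Both can be found in polynomial time~\cite{KW}. For $u\ne v$, put
\[
\varphi(u,v)=1-\mathbf 1_{uv\in W}-\mathbf 1_{uv\in N}\in\{-1,0,1\}.
\]
Every row sum and every column sum of $\varphi$ equals $k$. If $W$ and $N$ have no common arc, then the pairs with $\varphi=1$ form a $k$-factor of the complement of $N$, which realizes $d$. It therefore suffices to show that, whenever $W\cap N\neq\emptyset$, a switch in $W$ or in $N$ decreases $|W\cap N|$. At most $n^2$ such switches are needed, so this also gives a polynomial algorithm.

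Choose a column $v$ with the largest number $m\ge1$ of entries $-1$, and choose $u$ with $\varphi(u,v)=-1$. There are $m+k$ vertices $u'$ with $\varphi(u',v)=1$. For each of them, equality of the sums of rows $u$ and $u'$ gives
\[
\sum_{w\notin\{u,u',v\}}\bigl(\varphi(u,w)-\varphi(u',w)\bigr)=2-\varphi(u,u')+\varphi(u',u).
\]
The right-hand side is positive unless $\varphi(u,u')=1$ and $\varphi(u',u)=-1$. This exception cannot hold for all $m+k$ choices of $u'$, because column $u$ has at most $m$ entries $-1$. Hence there are $u'$ with $\varphi(u',v)=1$ and $w\notin\{u,u',v\}$ with $\varphi(u,w)>\varphi(u',w)$.

One of $W$ and $N$ then contains $u'w$ but not $uw$. It also contains $uv$ but not $u'v$. In that digraph, switch $uv,u'w$ for $uw,u'v$. The arc $uv$ ceases to be common to $W$ and $N$, and $u'v$ does not become common. If $uw$ becomes common, then before the switch $\varphi(u,w)=0$ and so $\varphi(u',w)=-1$. In that case $u'w$ also ceases to be common. Hence $|W\cap N|$ decreases. \qed

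\end{document}
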